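# Dimension-free gradient and logarithmic Sobolev inequalities on infinite-dimensional Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove H.-Q. Li's inequality $|\nabla P_tf|\le K\,P_t|\nabla f|$ on all the infinite-dimensional Heisenberg groups of Driver and Gordina, for both the elliptic and the hypoelliptic heat semigroup. The constant depends only on the dimension $d$ of the vertical space. It grows at most polynomially in $d$, and at least like $\sqrt d$. This gives a logarithmic Sobolev inequality whose constant is linear in time and independent of the Lie bracket. We also show that translations by commutators have bounded Radon–Nikodym derivatives, and we determine exactly when the Poincaré inequality holds for $d=\infty$.

## 1. Setting and results

Let $(W,H)$ be an abstract Wiener space, possibly finite-dimensional. Let $\mathbf C$ be a Euclidean space of dimension $d\ge1$, and let $\omega:W\times W\to\mathbf C$ be continuous, bilinear and skew. Following [DG], give $G=W\times\mathbf C$ the product
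$$(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12\omega(x,x')\big).$$
We write $o$ for the identity, and $g+v$ for $g\cdot(0,v)$ when $v\in\mathbf C$. For $\sigma\ge0$ and independent Brownian motions $B$ on $W$ and $B^0$ on $\mathbf C$, put
$$g_t=\Big(B_t,\ \sigma B^0_t+\tfrac12\int_0^t\omega(B_s,dB_s)\Big),\qquad \nu_t=\operatorname{Law}(g_t),\qquad P_tf(g)=\mathbb Ef(gg_t).$$
The case $\sigma=1$ is the elliptic case of [DG], and $\sigma=0$ is the hypoelliptic case.

For $h\in H$, the left- and right-invariant vector fields are
$$X_h=\partial_h+\tfrac12\partial_{\omega(x,h)},\qquad \hat X_h=\partial_h-\tfrac12\partial_{\omega(x,h)}.$$
Define $\nabla f\in H$ by $\langle\nabla f,h\rangle=X_hf$. Let $Zf$ be the gradient in $z$, and set $|\nabla_\sigma f|^2=|\nabla f|^2+\sigma^2|Zf|^2$. Let $\mathcal F$ be the class of smooth functions of finitely many continuous linear functionals on $G$ whose derivatives of all orders have polynomial growth.

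### Previous results

Driver and Gordina [DG, Theorem 8.3] proved, for $\sigma=1$,
$$\operatorname{Ent}_{\nu_t}(f^2)\le 2\,\frac{e^{kt}-1}{k}\int|\nabla_1f|^2d\nu_t,\qquad k=\tfrac12\sup_{|h|=1}\|\omega(\cdot,h)\|_{HS}^2 .$$
They also proved quasi-invariance, with $L^q$ bounds on the densities for $q<\infty$. In their Section 9 they asked about the cases $\sigma=0$ and $d=\infty$. For $\sigma=0$, quasi-invariance and reverse logarithmic Sobolev inequalities were proved in [BGM], and smoothness in [DEM]. Quasi-invariance for $d=\infty$ is studied in [Ph].

In finite dimensions, the hypoelliptic inequality $|\nabla P_tf|\le KP_t|\nabla f|$ was proved by H.-Q. Li [Li] on the Heisenberg group; see also [BBBC]. It was extended to H-type groups [E, HL] and to some other step-two groups [MZ]. Baudoin and Yang [BY, Theorem E] recently proved it on every Carnot group, with a constant depending on the homogeneous dimension. Here that dimension is $\dim H+2d$, so their result gives no bound when $\dim H=\infty$.

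Dimension-free constants have been obtained by tensorization and projection [GL, BGS]. In particular, Gordina and Luo [GL] proved the hypoelliptic logarithmic Sobolev inequality for $\dim H=\infty$ and $d=1$. Their proof uses the normal form of a single skew form. To my knowledge, that inequality was open for general $\omega$ when $\dim H=\infty$ and $d\ge2$.

### New results

Let $K_d$ be the least constant such that
$$|\nabla_\sigma P_tf|\le K_d\,P_t|\nabla_\sigma f| \tag{1}$$
for all $W,H,\omega$ with $\dim\mathbf C\le d$, all $\sigma\ge0$, all $t>0$ and all $f\in\mathcal F$.

**Theorem 1.** There is an absolute constant $C$ such that
$$\sqrt{d/5}\le K_d\le Cd^{\,C}.$$
Moreover, for all these data,
$$\operatorname{Ent}_{\nu_t}(f^2)\le 2K_d^2\,t\int|\nabla_\sigma f|^2\,d\nu_t. \tag{2}$$
The factor $2K_d^2$ in (2) cannot be replaced by any number smaller than $2d/5$.

Thus the exponential growth in $t$ in [DG] becomes linear, the dependence on $\omega$ disappears, and ellipticity is not needed. On step-two Carnot groups, Theorem 1 removes the dependence on the rank from [BY].

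One ingredient of the proof gives the endpoint $q=\infty$ of quasi-invariance for translations by commutators.

**Theorem 2.** Let $\sigma\ge0$, $t>0$, $h,h'\in H$ and $v=\omega(h,h')$. Then $\nu_t(\cdot-v)$ and $\nu_t$ are equivalent, and
$$\Big|\log\frac{d\nu_t(\cdot-v)}{d\nu_t}\Big|\le\frac{2\pi d\,|h|\,|h'|}{t}\qquad\text{a.e.}$$

For the last theorem, $\mathbf C$ may be any separable Hilbert space. For $c\in\mathbf C$ define $J_c$ on $H$ by $\langle J_ch,h'\rangle=\langle c,\omega(h,h')\rangle$. These operators are Hilbert–Schmidt [DG, Proposition 3.14]. Call a finite family $(J_k)$ of them *normalized* if $\frac12\operatorname{tr}(J_k^*J_l)=\delta_{kl}$, and put
$$\kappa=\kappa(\omega)=\sup_{(J_k)\text{ normalized}}\Big\|\sum_kJ_k^*J_k\Big\|_{op}.$$
The sum depends only on the span of the family and increases with it. Nonzero singular values of skew operators come in pairs, so $\|J_k\|_{op}\le1$ and $\kappa\le d$.

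**Theorem 3.** Let $\sigma=0$ and $d\le\infty$. The best constant $C_P$ in $\operatorname{Var}_{\nu_1}(f)\le C_P\int|\nabla f|^2d\nu_1$, $f\in\mathcal F$, satisfies
$$\kappa/5\le C_P\le C(1+\kappa)^3$$
with $C$ absolute. In particular, the Poincaré inequality holds if and only if $\kappa<\infty$.

For example, let $x_0,x_1,\dots$ be orthonormal coordinates and
$$\omega_k(x,y)=c_k(x_0y_k-x_ky_0),\qquad c_k>0,\quad 1\le k\le d. \tag{3}$$
Then $\kappa=d$. Taking $d=\infty$ and rapidly decreasing $c_k$ gives a group on which the hypoelliptic Poincaré and logarithmic Sobolev inequalities fail.

**Method.** We prove a Gaussian isoperimetric inequality. Curvature methods give a logarithmic Sobolev inequality with an unwanted vertical gradient. To remove it, we split each vertical direction according to the singular values of $J_k$. The part with small singular values is controlled by horizontal derivatives. Along the other part, Theorem 2 shows that the heat kernel varies slowly, so we can average in that direction at little cost.

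## 2. Finite-dimensional preliminaries

In Sections 2–5 we take $\sigma=0$ and $G=\mathbb R^n\times\mathbb R^d$, with $\omega_k(x,y)=\langle J_kx,y\rangle$ for a normalized family $J_1,\dots,J_d$. Put $D=1+4\kappa\le5d$.

**Constants.** The letters $C,c$ denote positive absolute constants. The letter $A$ denotes a quantity of the form $Cd^C$. All three may change from line to line. None depends on $n$ or $\omega$.

Write $\Delta=\sum X_i^2$, $\operatorname{div}u=\sum X_iu_i$ and $\delta_r(x,z)=(rx,r^2z)$. The density $p_t$ of $\nu_t$ is a positive Schwartz function. It satisfies $\partial_tp_t=\frac12\Delta p_t$ and $p_t(g^{-1})=p_t(g)$, and $\nu_t$ is the image of $\nu_1$ under $\delta_{\sqrt t}$. Put $\mu=\nu_1$ and $p=p_1$. Norms $\|\cdot\|_q$ refer to $\mu$.

Let $\mathcal S=\mathbb R+C_c^\infty(G)$. We use cutoffs of the form $\chi\circ\delta_{1/R}$. They show that $\int\operatorname{div}u\,dg=0$ when $u$ and $\operatorname{div}u$ are integrable. They also extend the Poincaré and logarithmic Sobolev inequalities below from $\mathcal S$ to smooth $L^2$ functions of finite energy.

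Set $\zeta=\nabla\log p$, $\hat\zeta=(\hat X_i\log p)_i$ and $\ell=Z\log p$. Then, for bounded Borel $f$,
$$\zeta=\hat\zeta+\sum_k\ell_kJ_kx,\qquad \nabla P_1f(o)=-\int f\hat\zeta\,d\mu,\qquad ZP_1f(o)=-\int f\ell\,d\mu. \tag{4}$$
For a skew matrix $a$, define $\Pi a\in\mathbb R^d$ by $(\Pi a)_k=\frac12\operatorname{tr}(a^TJ_k)$. Since $[X_h,X_{h'}]=\partial_{\omega(h,h')}$,
$$\operatorname{div}(a\nabla f)=-\partial_{\Pi a}f,\qquad\text{and in particular}\qquad\operatorname{div}(J_k\nabla f)=-Z_kf. \tag{5}$$

The first lemma is a known consequence of the generalized curvature-dimension inequality [BG, BB, BGM]. We include the proof to fix the constants.

**Lemma 4.** For bounded Borel $f\ge0$,
$$t|\nabla P_tf|^2+\tfrac{t^2}4|ZP_tf|^2\le2D\,P_tf\,\big(P_t(f\log f)-P_tf\log P_tf\big). \tag{6}$$
For bounded Borel $f$,
$$t|\nabla P_tf|^2+\tfrac{t^2}4|ZP_tf|^2\le D\,P_t(f^2). \tag{7}$$
For bounded smooth $\psi$,
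$$\operatorname{Ent}_\mu(\psi^2)\le4\int\big(|\nabla\psi|^2+d\,|Z\psi|^2\big)d\mu. \tag{8}$$

*Proof.* Let $f\in\mathcal S$ with $\inf f>0$. Put $u=P_{t-s}f$, $\phi=\log u$, $I(s)=P_s(u|\nabla\phi|^2)$ and $\Lambda(s)=P_s(u|Z\phi|^2)$. Differentiation gives $\frac d{ds}P_s(u\log u)=\frac12I$, $\Lambda'=P_s(u|\nabla Z\phi|^2)$, and
$$I'=P_s\Big(u\Big[\sum_{i,j}(X_iX_j\phi)^2+2\sum_k\langle J_k\nabla Z_k\phi,\nabla\phi\rangle\Big]\Big).$$
The antisymmetric part of $(X_iX_j\phi)$ has squared norm $\frac12|Z\phi|^2$. Hence
$$I'\ge\tfrac12\Lambda-2\sqrt{\kappa I\Lambda'}.$$
It follows that $\big((t-s)I+\frac14(t-s)^2\Lambda\big)'\ge-DI$. Integrating gives (6). Bounded almost-everywhere approximation extends (6) to Borel $f$, since the derivatives can be put on the kernel. Applying (6) to $1+\varepsilon f$ and letting $\varepsilon\to0$ gives (7).

Also $(I+d\Lambda)'\ge-I$. So for $t=1$ we have $I(s)\le e^{1-s}(I(1)+d\Lambda(1))$. Integrating and approximating $\psi^2$ by such $f$ gives (8). ∎

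**Lemma 5.** Let $Y\in\{x,\zeta,\hat\zeta\}$, let $a$ be an $n\times n$ matrix, and let $q\ge2$. Then
$$\|aY\|_q\le C\sqrt D\,\big(\|a\|_{HS}+\sqrt q\,\|a\|_{op}\big),\qquad\|\ell_k\|_q\le C\sqrt{Dq}. \tag{9}$$
Moreover,
$$\|\nabla\langle h,\hat\zeta\rangle\|_2\le C\sqrt D\,|h|,\qquad\|\nabla\ell_k\|_2\le C\sqrt D. \tag{10}$$

*Proof.* Let $w=\langle h,\hat\zeta\rangle$ and let $0\le\chi\le1$ be a cutoff. Put $M=\int\chi e^wd\mu$ and $F=\chi e^w/M$. By (4) and (6),
$$\log M\le\int Fw\,d\mu-\operatorname{Ent}_\mu F\le|h|\sqrt{2D\operatorname{Ent}_\mu F}-\operatorname{Ent}_\mu F\le D|h|^2/2.$$
Thus $\int e^{\langle h,Y\rangle}d\mu\le e^{D|h|^2/2}$ for $Y=\hat\zeta$. The same bound holds for $\zeta(g)=-\hat\zeta(g^{-1})$ and for the standard Gaussian $x$. The same argument gives $\int e^{s\ell_k}d\mu\le e^{2Ds^2}$, which proves the second bound in (9).

As in [HKZ], take $h=\sqrt s\,a^T\xi$ and average over a standard Gaussian vector $\xi$. For $s=(2D\|a\|_{op}^2)^{-1}$ this gives
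$$\int e^{s|aY|^2/2}d\mu\le\det(1-sD\,aa^T)^{-1/2}\le e^{sD\|a\|_{HS}^2},$$
which implies the first bound in (9).

For (10), let $w_t=\hat X_hp_t/p_t$ or $w_t=Z_kp_t/p_t$. The numerator solves the heat equation, so
$$(\tfrac12\Delta-\partial_t)(p_tw_t^2)=p_t|\nabla w_t|^2.$$
Integrate against cutoffs and use Fatou's lemma to get $\int_1^2\!\int|\nabla w_t|^2d\nu_t\,dt\le\|w_1\|_2^2$. By scaling, the inner integral equals $t^{-2}\|\nabla w_1\|_2^2$ in the first case and $t^{-3}\|\nabla w_1\|_2^2$ in the second. Now apply (9). ∎

**Lemma 6.** Let $0\le f\le1$ be Borel, with $\int f\,d\mu=m=e^{-N}>0$.

(a) The function $v\mapsto\big(-\log\int f(g+v)\,d\mu(g)\big)^{1/2}$ is $\sqrt{2D}$-Lipschitz on $\mathbb R^d$.

(b) For $0<s\le\frac12$ and every Borel $r\ge0$,
$$\iint f(g\,\delta_{\sqrt s}y)\,r(y)\,d\mu(y)\,d\nu_{1-s}(g)\le m\,e^{4DNs}\,\|r\|_{3/2}.$$

*Proof.* Since $f\log f\le0$, (6) gives $|Z\log P_1f|^2\le8D\log(1/P_1f)$. This proves (a).

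For (b), let $u=P_{1-s}f$ and $\Phi(s)=\int u^3d\nu_s\ge m^3$. By (6) and Jensen's inequality,
$$\Phi'=3\int u|\nabla u|^2d\nu_s\le4D\int u^3\log(u^{-3})\,d\nu_s\le4D\,\Phi\log(1/\Phi)\le12DN\,\Phi.$$
So $\mathbb E[f(g_1)\mid g_s]$ has $L^3$ norm at most $me^{4DNs}$.

Let $b=g_{1-s}^{-1}g_1$. By symmetry and independence of increments, $(b^{-1},g_1^{-1})$ has the law of $(g_s,g_1)$. Applying the preceding bound to $g\mapsto f(g^{-1})$ shows that $\mathbb E[f(g_1)\mid b]$ obeys the same bound. Hölder's inequality gives (b). ∎

## 3. Translation by a commutator

**Lemma 7.** If $e,e'\in\mathbb R^n$ are orthonormal and $v=\omega(e,e')$, then $|\partial_v\log p|\le2\pi d$ everywhere.

*Proof.* Assume $v\ne0$. The Fourier expansion of Brownian motion gives Lévy's representation of $g_1=(x,z)$:
$$z=\sum_{j\ge1}\frac1{2\pi j}\,\omega(\xi_j-\sqrt2\,x,\ \xi_j'),$$
where $x,\xi_j,\xi_j'$ are independent standard Gaussian vectors in $\mathbb R^n$. For $j\le d$, decompose orthogonally in $\mathbb R^{2n}$:
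$$(\xi_j,\xi_j')=s_j\frac{(e,e')}{\sqrt2}+t_j\frac{(e',-e)}{\sqrt2}+\text{remainder}.$$
Condition on $x$, on the remainders, and on all modes $j>d$. Then $\alpha=(s_j+it_j)_{j\le d}$ is a standard Gaussian vector in $\mathbb C^d=\mathbb R^{2d}$, and
$$z=z_0+L\alpha+v\sum_{j\le d}\frac{|\alpha_j|^2}{4\pi j},$$
where $z_0$ and the real-linear map $L:\mathbb C^d\to\mathbb R^d$ are fixed.

The conditions $L\alpha^*\in\mathbb Rv$ and $L(i\alpha^*)\in\mathbb Rv$ are $2(d-1)$ homogeneous real linear equations. They therefore have a solution with $|\alpha^*|=1$. Write $\alpha=w\alpha^*+\alpha^\perp$ with $\alpha^\perp\perp\mathbb C\alpha^*$, and condition on $\alpha^\perp$ too. Then $w$ is a standard Gaussian vector in $\mathbb R^2$. Completing the square gives
$$z=z_1+\lambda\,|w-w_0|^2\,v,\qquad\lambda=\sum_{j\le d}\frac{|\alpha_j^*|^2}{4\pi j}\ge\frac1{4\pi d},$$
with $z_1$ and $w_0$ fixed.

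The density of $|w-w_0|^2$ is
$$k(y)=\tfrac12e^{-(y+|w_0|^2)/2}I_0(|w_0|\sqrt y)\,1_{y>0},$$
where $I_0$ is the modified Bessel function. So $e^{y/2}k(y)$ is nondecreasing on $\mathbb R$, that is, $k(y-s)\le e^{s/2}k(y)$ for $s\ge0$. Take $s=t/\lambda$ and remove the conditioning. For all Borel $f\ge0$ and $t\ge0$ we obtain
$$\mathbb Ef(g_1+tv)\le e^{2\pi dt}\,\mathbb Ef(g_1).$$
Exchanging $e$ and $e'$ gives the same bound for $-v$. Since $p$ is smooth and positive, the lemma follows. ∎

The constant is sharp for $d=1$: on the three-dimensional Heisenberg group, $p(0,z)$ is proportional to $\cosh^{-2}(\pi z)$.

## 4. Two weaker gradient bounds

We start from the integration by parts of Driver and Melcher [DM]. Fix a unit vector $h$ and put
$$\phi_k=\langle J_kx,h\rangle,\qquad u_k=p^{-1}J_k\nabla(\phi_kp)=J_kJ_k^Th+\phi_kJ_k\zeta.$$
By (5), $\operatorname{div}(pu_k)=-\phi_k\ell_kp$. Hence, by (4), for $f\in\mathcal S$,
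$$X_hP_1f(o)=\int X_hf\,d\mu+\sum_k\int f\phi_k\ell_k\,d\mu=\int\Big\langle h+\sum_ku_k,\nabla f\Big\rangle d\mu. \tag{11}$$

**Lemma 8.** The Poincaré constant of $\mu$ satisfies $\kappa/5\le C_P\le(1+\pi D\sqrt{2\kappa})^2$.

*Proof. Upper bound.* The $j$-th component of $u=\sum_ku_k$ is $p^{-1}\sum_{i,l}M^j_{il}X_i(x_lp)$, where
$$M^j_{il}=\sum_k(J_k)_{ji}(J_k^Th)_l,\qquad\sum_j\|M^j\|_{HS}^2=2\sum_k|J_k^Th|^2\le2\kappa.$$
Let $f\in C_c^\infty$. The field $\hat X_i$ commutes with $X_l$ and $P_t$. So the martingale representation of $\hat X_if(g_1)$ gives
$$\int x_l\,\hat X_if\,d\mu=\int_0^1X_iP_s(X_lP_{1-s}f)(o)\,ds.$$
By two applications of (7), the integrand, as a matrix in $(i,l)$, has Hilbert–Schmidt norm at most $D\|f\|_2/\sqrt{s(1-s)}$. The matrix on the left therefore has norm at most $\pi D\|f\|_2$. By inversion symmetry, the same holds with $X_i$ in place of $\hat X_i$. Duality gives $\|u\|_2\le\pi D\sqrt{2\kappa}$.

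By (11), translation and dilation,
$$|\nabla P_tf|^2\le(1+\pi D\sqrt{2\kappa})^2P_t|\nabla f|^2.$$
The upper bound now follows from
$$\operatorname{Var}_\mu f=\int_0^1P_s|\nabla P_{1-s}f|^2(o)\,ds. \tag{12}$$

*Lower bound.* Choose the unit vector $h$ with $\sum_kJ_kJ_k^Th=\kappa h$, and let
$$f=\sum_kz_k\phi_k-\frac\kappa2\langle h,x\rangle,\qquad\text{so that}\qquad\nabla f=\sum_kz_kJ_k^Th+\frac12\Big(\sum_k\phi_kJ_kx-\kappa h\Big).$$
We have $\mathbb E[z\mid x]=0$ and $\mathbb Ez_kz_l=\delta_{kl}/4$. So the two terms of $\nabla f$ are orthogonal in $L^2(\mu)$, and the first has squared norm $\kappa/4$. The $j$-th component of the bracket is the centered quadratic form $\langle M^jx,x\rangle-\operatorname{tr}M^j$, whose variance is at most $2\|M^j\|_{HS}^2$. Hence $\|\nabla f\|_2^2\le5\kappa/4$.

On the other hand, $\int f\langle h,x\rangle d\mu=-\kappa/2$, so $\operatorname{Var}_\mu f\ge\kappa^2/4$. ∎

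The fields $u_k$ are unbounded. Truncating them gives an $L^1$ bound with an error term.

**Lemma 9.** There is a function $r\ge0$ with $\|r\|_{3/2}\le A$ such that, for all $R\ge1$ and $f\in\mathcal S$,
$$|\nabla P_1f(o)|\le2dR\int|\nabla f|\,d\mu+\frac1R\int|f|\,r\,d\mu.$$

*Proof.* Put $U_k=|J_kx|^2+|J_k\zeta|^2$ and
$$r=\sum_k\Big(U_k|J_kx|\,|\ell_k|+(1+U_k)|\nabla U_k|\Big).$$
This function does not depend on $h$ or $R$. We have $|\nabla U_k|\le2|J_kx|+2|J_k\zeta|\,\|\nabla(J_k\zeta)\|_{HS}$, and by (4),
$$\|\nabla(J_k\zeta)\|_{HS}\le\|\nabla(J_k\hat\zeta)\|_{HS}+\sum_l\big(|\nabla\ell_l|\,|J_lx|+\sqrt2\,|\ell_l|\big).$$
Thus $r$ is bounded by a sum of at most $Cd^2$ products. Each product has at most one factor of the form $\|\nabla(J_k\hat\zeta)\|_{HS}$ or $|\nabla\ell_l|$, whose $L^2$ norm is at most $C\sqrt D$ by (10). It has at most four other factors, each with $L^{24}$ norm at most $C\sqrt D$ by (9). Hölder's inequality gives $\|r\|_{3/2}\le A$.

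Let $\chi_k=R/(R+U_k)$. Since $|u_k|\le1+U_k$,
$$|\chi_ku_k|\le R,\qquad1-\chi_k\le U_k/R,\qquad|\nabla\chi_k|\le|\nabla U_k|/R.$$
Integration by parts gives
$$\int f\phi_k\ell_k\,d\mu=\int\chi_k\langle u_k,\nabla f\rangle\,d\mu+\int f\big((1-\chi_k)\phi_k\ell_k+\langle u_k,\nabla\chi_k\rangle\big)d\mu.$$
Insert this in (11) and take the supremum over $h$. ∎

## 5. Gaussian isoperimetry

For a Borel set $E$, let $\operatorname{Per}(E)$ be the infimum of $\liminf_j\int|\nabla f_j|\,d\mu$ over all sequences $f_j\in\mathcal S$ with $0\le f_j\le1$ and $f_j\to1_E$ almost everywhere. Clearly $\operatorname{Per}(E)=\operatorname{Per}(E^c)$.

**Proposition 10.** If $m=\mu(E)\in(0,\frac12]$, then $\operatorname{Per}(E)\ge A^{-1}m\sqrt{\log(1/m)}$.

*Proof.* Put $N=\log(1/m)$. Let $\eta\in(0,1)$, and suppose that
$$\operatorname{Per}(E)\le\eta^2m\sqrt N.$$
We derive a contradiction when $\eta$ is below a threshold of the form $1/A$. None of the constants $A,C,c$ depends on $\eta$ or $E$.

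**Step 1: replacing $E$ by a Lipschitz function.** This step adapts Ledoux's semigroup argument [Le]. Let $\varepsilon=1/(5dN)<\frac12$, and put $f_s=P_s1_E$ for $0<s\le\varepsilon$.

Let $\varphi\in\mathcal S$ with $0\le\varphi\le1$. Apply Lemma 9 to $y\mapsto\varphi(g\,\delta_{\sqrt s}y)$, integrate against $d\nu_{1-s}(g)$, and use Lemma 6(b). Then let $\varphi\to1_E$ as in the definition of perimeter. Since $DNs\le1$, Fatou's lemma gives
$$\int|\nabla f_s|\,d\nu_{1-s}\le2dR\operatorname{Per}(E)+\frac{Am}{R\sqrt s}.$$
Choose $R=\eta^{-1}(Ns)^{-1/4}\ge1$. By (7), $|\nabla f_s|\le\sqrt{D/s}$, so
$$\int|\nabla f_s|^2d\nu_{1-s}\le A\eta\,m\,N^{1/4}s^{-3/4}.$$
Itô's isometry for the martingale $f_{1-t}(g_t)$ now gives
$$m-\int f_\varepsilon^2\,d\nu_{1-\varepsilon}=\int_0^\varepsilon\!\!\int|\nabla f_s|^2d\nu_{1-s}\,ds\le A\eta m.$$

Put $f=f_\varepsilon\circ\delta_{\sqrt{1-\varepsilon}}$. Then $0<f<1$, $\int f\,d\mu=m$, and all left-invariant derivatives of $f$ are bounded. The estimates above and (7) give
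$$\int f(1-f)\,d\mu\le A\eta m,\quad\int|\nabla f|^2d\mu\le A\eta Nm,\quad|\nabla f|^2\le AN,\quad|Zf|\le AN. \tag{13}$$

Take $\eta$ so small that the first integral is at most $m/4$. Let $S=\{f\ge\frac12\}$. Then $\int_{S^c}f\,d\mu\le m/2$, so
$$\mu(S)\ge m/2.$$
Also $\operatorname{Var}_\mu f\ge\frac34m-m^2\ge m/4$. Lemma 8 and (13) therefore give
$$N\ge\frac1{A\eta}.$$
By lowering the threshold for $\eta$, we may thus assume that $N$ exceeds any prescribed quantity of the form $Cd^C$. In particular, we assume $N\ge2$ and $\eta\ge1/(AN)\ge e^{-N}$.

**Step 2: splitting the vertical directions.** Put $\theta=\eta^{-1/4}N^{-1/2}$. For each $k$, write $J_k$ in normal form:
$$J_k=\sum_is_i\,(e_i'e_i^T-e_ie_i'^T),\qquad s_i\ge0,\quad\sum_is_i^2=1,$$
where the vectors $e_i,e_i'$ are orthonormal and depend on $k$. Let $a_k$ be the sum of the terms with $s_i\le\theta$, and let
$$\beta_k=\Pi(J_k-a_k)=\sum_{s_i>\theta}s_i\,\omega(e_i,e_i').$$
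We have $\sum_{s_i>\theta}s_i\le1/\theta$, and $|\omega(e_i,e_i')|\le1$ by Bessel's inequality. So (5) and Lemma 7 give
$$Z_k=\partial_{\beta_k}-\operatorname{div}(a_k\nabla\,\cdot\,), \tag{14}$$
$$\|a_k\|_{op}\le\theta,\qquad\|a_k\|_{HS}\le\sqrt2,\qquad|\beta_k|\le1/\theta,\qquad|\partial_{\beta_k}\log p|\le2\pi d/\theta. \tag{15}$$

**Step 3: vertical averaging.** Let $\lambda_1,\dots,\lambda_d,\lambda_1',\dots,\lambda_d'$ be independent, each with density $\frac12e^{-|s|}$. Write $\lambda=(\lambda_k)\in\mathbb R^d$, and set
$$\tau=\frac1{8d\sqrt{DN}},\qquad\rho=\frac\theta{4\pi d^2},\qquad V=\tau\lambda+\rho\sum_k\lambda_k'\beta_k,\qquad T\varphi(g)=\mathbb E\,\varphi(g+V).$$
The operator $T$ commutes with left-invariant derivatives. For scalar or vector-valued $\varphi$ that is bounded with bounded left-invariant derivatives, integration by parts in $\lambda_k$ or $\lambda_k'$ gives
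$$|Z_kT\varphi|\le\tau^{-1}T|\varphi|,\qquad|\partial_{\beta_k}T\varphi|\le\rho^{-1}T|\varphi|. \tag{16}$$

Suppose that $0\le\varphi\le1$ and $\int\varphi\,d\mu\le e^{-N'}$, where $0\le N'\le2N$. Lemma 6(a) gives $\int\varphi(g+v)\,d\mu\le\exp(-N'+4\sqrt{DN}\,|v|)$. Use this for $v=\tau\lambda$, and use the last bound in (15) for the rest of $V$. We get
$$\int T\varphi\,d\mu\le e^{-N'}\,\mathbb E\exp\Big(\frac1{2d}\sum_k(|\lambda_k|+|\lambda_k'|)\Big)=e^{-N'}\Big(1-\frac1{2d}\Big)^{-2d}\le4e^{-N'}.$$

Define $\psi=(Tf^2)^{1/2}$ and $\gamma=(T|\nabla f|^2)^{1/2}$. Apply the last estimate to $f^2$ with $e^{-N'}=m$, and to $|\nabla f|^2/(AN)$ with $e^{-N'}=\eta m$. This gives
$$\int\psi^2d\mu\le4m,\qquad\int\gamma^2d\mu\le A\eta Nm. \tag{17}$$
The function $\psi$ is smooth, $0<\psi\le1$, and $\nabla\psi=T(f\nabla f)/\psi$. By (16) and the Cauchy–Schwarz inequality,
$$|\nabla\psi|\le\gamma,\qquad|Z_k\psi|\le\frac\psi{2\tau},\qquad|\partial_{\beta_k}\psi|\le\frac\psi{2\rho},\qquad|\nabla Z_k\psi|\le\frac{2\gamma}\tau. \tag{18}$$

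**Step 4: the entropy of $\psi^2$ is small.** By (14), integration by parts and (18),
$$\begin{aligned}\int(Z_k\psi)^2d\mu&=\int Z_k\psi\;\partial_{\beta_k}\psi\,d\mu+\int\big\langle a_k\nabla\psi,\ \nabla Z_k\psi+(Z_k\psi)\zeta\big\rangle d\mu\\&\le\frac{\|\psi\|_2^2}{4\tau\rho}+\frac{2\theta}\tau\|\gamma\|_2^2+\frac1{2\tau}\|\gamma\|_2\,\|\psi\,a_k\zeta\|_2.\end{aligned}$$
Since $\psi\le1$, Hölder's inequality, (9), (15) and (17) give
$$\|\psi\,a_k\zeta\|_2^2\le(4m)^{1-1/N}\|a_k\zeta\|_{2N}^2\le Am(1+N\theta^2)\le A\eta^{-1/2}m.$$
The three terms are therefore at most $A\eta^{1/4}Nm$, $A\eta^{3/4}Nm$ and $A\eta^{1/4}Nm$, respectively. Sum over $k$ and apply (8), using $|\nabla\psi|\le\gamma$. We obtain
$$\operatorname{Ent}_\mu(\psi^2)\le A\eta^{1/4}Nm. \tag{19}$$

**Step 5: the entropy of $\psi^2$ is large.** Put $\Sigma=\sum_k(|\lambda_k|+|\lambda_k'|)$. Since $\tau\le1$ and $\rho|\beta_k|\le1$, we have $|V|\le\Sigma$. By Markov's inequality, the event $\Omega=\{\Sigma\le4d\}$ has probability at least $\frac12$.

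Let $g\in S$. By (13), $f(g+v)\ge\frac14$ for $|v|\le1/(AN)$. Hence
$$\psi^2(g)\ge\tfrac1{16}\,\mathbb P\big(\Sigma\le1/(AN)\big)\ge(AN)^{-2d},$$
after enlarging $A$. On $\Omega$, the second and third bounds in (18) give
$$\psi^2(g-V)\ge e^{-4d}\psi^2(g)\ge e^{-N/2}.$$
The last inequality holds once $N\ge Cd^C$, which Step 1 allows us to assume. So on $\Omega$ the set $S'=\{\psi^2\ge e^{-N/2}\}$ contains $S-V$.

On $\Omega$ we also have $\sqrt{2D}\,\tau|\lambda|\le(2N)^{-1/2}$. Lemma 6(a) and (15) then yield
$$\mu(S-V)\ge e^{-2}\exp\Big(-\big(\sqrt{N+\log2}+(2N)^{-1/2}\big)^2\Big)\ge cm.$$
Consequently,
$$\int_{S'}\psi^2d\mu=\mathbb E\int_{S'}f^2(g+V)\,d\mu(g)\ge\tfrac14\,\mathbb E\big[1_\Omega\,\mu(S-V)\big]\ge cm.$$
Let $\bar m=\int\psi^2d\mu\le4m$. Off $S'$, use $s\log(s/\bar m)\ge-\bar m$. For $N\ge C$ we get
$$\operatorname{Ent}_\mu(\psi^2)\ge cm\,(N/2-\log4)-4m\ge\tfrac c4\,Nm.$$
This contradicts (19) when $\eta$ is below a threshold of the form $1/A$. ∎

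**Corollary 11.** For $f\in C_c^\infty(G)$ and $t>0$, we have $|\nabla P_tf|\le A\,P_t|\nabla f|$.

*Proof.* By translation and dilation, it suffices to treat $t=1$ at the point $o$. Let $E$ be Borel and let $m=\min(\mu(E),\mu(E^c))$. Apply (6) to the indicator of the smaller of $E$ and $E^c$, and then apply Proposition 10:
$$|\nabla P_11_E(o)|\le m\sqrt{2D\log(1/m)}\le A\operatorname{Per}(E).$$
Since $\int\hat\zeta\,d\mu=0$, (4) and the layer-cake formula give
$$|\nabla P_1f(o)|\le A\int_{\mathbb R}\operatorname{Per}(\{f>s\})\,ds.$$
Let $\vartheta_j$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/j,\infty)$. The functions $\vartheta_j(f-s)\in\mathcal S$ converge pointwise to $1_{\{f>s\}}$. By Fatou's lemma, the last integral is at most
$$\liminf_j\iint\vartheta_j'(f-s)\,|\nabla f|\,d\mu\,ds=\int|\nabla f|\,d\mu.\qquad∎$$

## 6. Proofs of the theorems

We first record three reductions.

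**Normalization.** Let $\dim H<\infty$ and $\sigma=0$. The process $g_t$ lives in the subgroup $H\times\operatorname{span}\omega(H,H)$, and the horizontal fields are tangent to this subgroup. If $\omega\neq0$, a linear change of its vertical coordinates makes the $J_k$ normalized. This does not affect horizontal gradients or $\kappa$. If $\omega=0$, we are in the classical Gaussian case, where the gradient and Poincaré constants are $1$. So Lemma 8, Corollary 11 at $o$, and the translation bound from Lemma 7 apply to every $\omega$. Cutoffs extend the first two to $\mathcal F$.

**Approximation.** Let $\sigma=0$ and $\dim H=\infty$. Choose an orthonormal basis of $H$ whose coordinate functionals are continuous on $W$, and let $Q_n$ be the projection onto its first $n$ vectors. Let $g^n_t$ be the process on $Q_nH\times\mathbf C$ driven by $Q_nB$. By [DG, Lemma 4.7], $g^n_t\to g_t$ in $L^q$ for the norm of $W\times\mathbf C$, for every $q<\infty$. That lemma is stated for $\sigma=1$, but $B^0$ cancels in the difference.

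For $f\in\mathcal F$, the functions $f$, $\hat X_hf$ and $|\nabla f|$ are continuous on $G$ and have polynomial growth. Expectations of such functions at $g^n_t$ therefore converge to their expectations at $g_t$.

**The elliptic case.** Let $\sigma>0$. Put $W'=W\times\mathbf C$, $H'=H\times\mathbf C$ and $\omega'((x,y),(x',y'))=\omega(x,x')$. The resulting group $G'$ has the same vertical space as $G$. The map
$$\Psi:G'\to G,\qquad\Psi((x,y),z)=(x,z+\sigma y),$$
is a surjective homomorphism. It sends the hypoelliptic process on $G'$ to $g_t$, so it intertwines the two semigroups. Also $|\nabla(f\circ\Psi)|=|\nabla_\sigma f|\circ\Psi$. Hence it suffices to prove Theorems 1 and 2 for $\sigma=0$.

**Proof of Theorem 1.** The class $\mathcal F$ is invariant under left translations, so we only need (1) at $o$. Let $h\in\bigcup_jQ_jH$ be a unit vector. For large $n$, Corollary 11 gives
$$|\mathbb E\,\hat X_hf(g^n_t)|\le A\,\mathbb E|\nabla f|(g^n_t).$$
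Let $n\to\infty$ and take the supremum over $h$. Since $X_hP_tf(o)=\mathbb E\,\hat X_hf(g_t)$, we get $K_d\le Cd^C$.

Inequality (2) follows by the usual semigroup argument. In finite dimensions, for $F\in\mathcal S$ with $\inf F>0$, (1) and the Cauchy–Schwarz inequality give
$$\operatorname{Ent}_{\nu_t}F=\frac12\int_0^tP_s\Big(\frac{|\nabla P_{t-s}F|^2}{P_{t-s}F}\Big)(o)\,ds\le\frac{K_d^2\,t}2\int\frac{|\nabla F|^2}F\,d\nu_t.$$
Take $F=f^2+\varepsilon$ with $f\in C_c^\infty$ and let $\varepsilon\to0$. Extend to $\mathcal F$ by cutoffs, and then let $n\to\infty$. This proves (2).

For the lower bounds, use example (3), where $C_P\ge d/5$ by Lemma 8. By (12), $C_P\le K_d^2$. By linearization, any logarithmic Sobolev constant for $\nu_1$ is at least $2C_P$. ∎

**Proof of Theorem 2.** Let $v_n=\omega(Q_nh,Q_nh')$. Either $v_n=0$, or $v_n=s\,\omega(e,e')$ with $e,e'\in Q_nH$ orthonormal and $0\le s\le|h||h'|$. By Lemma 7 and dilation, for bounded continuous $f\ge0$,
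$$\mathbb Ef(g^n_t\pm v_n)\le e^{2\pi d|h||h'|/t}\,\mathbb Ef(g^n_t).$$
Let $n\to\infty$. The two resulting inequalities between measures give the theorem. ∎

**Proof of Theorem 3.** Suppose first that $d<\infty$. Since $Q_nJ_cQ_n\to J_c$ in Hilbert–Schmidt norm for every $c$, we have $\kappa(\omega|_{Q_nH})\to\kappa(\omega)$. So the upper bound in Lemma 8 passes to the limit.

For the lower bound, assume $\kappa>0$. The operator $\sum_kJ_k^*J_k$ is compact, so it has a unit eigenvector $h$ with eigenvalue $\kappa$. The functionals $\langle J_kx,h\rangle$ and $\langle x,h\rangle=\kappa^{-1}\sum_k\langle J_kx,J_kh\rangle$ extend continuously to $W$, because $\omega$ is continuous. The test function of Lemma 8 therefore belongs to $\mathcal F$, and the same computation gives $C_P\ge\kappa/5$.

If $d=\infty$, each $f\in\mathcal F$ factors through a quotient of $G$ obtained by projecting $\mathbf C$ onto a finite-dimensional subspace. Both $C_P$ and $\kappa$ are the suprema of their values over these quotients, so the bounds follow from the case $d<\infty$. ∎

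**What remains open.** We have not optimized the exponent in $K_d\le Cd^C$, and we do not know the true one. We also do not know whether $\kappa<\infty$ suffices for the logarithmic Sobolev inequality when $d=\infty$.
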